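\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{coro}{Corollary}

\title{On the cohomologically trivial automorphisms of hyperk\"ahler
manifolds of dimension at most ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the automorphism group of a compact hyperk\"ahler sixfold acts
faithfully on its rational cohomology, except possibly when the Euler
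characteristic vanishes and $b_2\leqslant 6$. The action is also faithful for
eightfolds of positive Euler characteristic, and for tenfolds of positive Euler
characteristic with $b_2\geqslant 5$. Nothing is assumed about the deformation
type or about torsion, and odd cohomology is allowed. The proof combines the
second order expansion of the fixed point formula for the de Rham complex with
the deformation theory of a partial resolution of the quotient. It also shows
that in dimension at least six, a symplectic automorphism of prime order which
fixes pointwise a submanifold of codimension two is an involution whose other
fixed points are isolated.
\end{abstract}

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of complex dimension $2n$. By this we mean a
simply connected compact K\"ahler manifold such that $H^0(X,\Omega^2_X)$ is
spanned by a symplectic form $\sigma$. We write $e(X)$ for the topological Euler
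characteristic of $X$, $b_i(X)$ for its Betti numbers, and
\[
\Aut_\Q(X):=\ker\bigl(\Aut(X)\longrightarrow \mathrm{GL}(H^*(X,\Q))\bigr)
\]
for its group of cohomologically trivial automorphisms. For a K3 surface this
group is trivial; this is the uniqueness statement in the Torelli theorem. In
higher dimension an automorphism need not be determined by its action on $H^2$,
as the generalized Kummer varieties show. It is an open question (see
\cite{O,JL}) whether it is determined by its action on the whole cohomology. We
record the expected answer as follows.

\medskip
\noindent{\bf Conjecture F$(X)$.} {\it The group $\Aut_\Q(X)$ is trivial.}
\medskip

Since hyperk\"ahler manifolds are not classified, an approach to this conjecture
has to do without any geometric model of $X$. We do not prove it in full. We
prove it in dimension six with one explicit numerical exception, and in
dimensions eight and ten under inequalities on the Betti numbers which all the
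known examples satisfy.

\begin{thm1}
Let $X$ be a hyperk\"ahler manifold of dimension $6$. If $e(X)\neq0$ or if
$b_2(X)\geqslant7$, then ${\rm F}(X)$ holds. More precisely, the fixed locus of
an element of prime order of $\Aut_\Q(X)$ can only be a non-empty disjoint union
of two-dimensional complex tori.
\end{thm1}

In arbitrary dimension, a counterexample with positive Euler characteristic
gives rise to a much smaller manifold with negative Euler characteristic.

\begin{thm2}
Let $X$ be a hyperk\"ahler manifold with $e(X)>0$ for which ${\rm F}(X)$ fails.
Then there is a hyperk\"ahler manifold $M$ such that
\[
\dim M\leqslant\dim X-6,\qquad b_2(M)\geqslant b_2(X),\qquad e(M)<0 .
\]
\end{thm2}

Together with Guan's bounds for fourfolds, this gives:

\begin{coro}
Let $X$ be a hyperk\"ahler manifold with $e(X)>0$. Then ${\rm F}(X)$ holds if
$\dim X\leqslant 8$, and also if $\dim X=10$ and $b_2(X)\geqslant5$.
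\end{coro}

The proof has two ingredients. The first is the holomorphic Lefschetz formula
for $\sum_a(-z)^a\Omega^a_X$. In the first terms of its expansion at $z=1$, the
top Chern class of each fixed component $F$ appears as a factor, so that the
unknown Chern classes of the normal bundle drop out. At first order this is the
computation of Maillot and R\"ossler in \cite[Lemma 3.1]{MR}. We need the second
order. After averaging over the powers of a cohomologically trivial automorphism
of prime order, it reads
\[
\sum_F e(F)\,\codim F=0 .
\]
This is an equivariant form of the relation of Libgober--Wood and Salamon
\cite{LW,S}; versions of that relation for singular varieties are due to Batyrev
\cite{Ba} and to Fu and Menet \cite{FM}. The identity is not enough by itself,
because the sign of $e(F)$ is unknown as soon as $\dim F\geqslant4$. The second
ingredient deals with the components of codimension two. Following Fujiki
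\cite{Fuj}, we resolve the quotient along such a component. The exceptional
divisor provides a new direction of deformation, and this forces all the other
fixed components to be points. In dimension six it also determines enough
intersection numbers to contradict an inequality of Beckmann and Song \cite{BS}.

For the known deformation types, ${\rm F}(X)$ follows from the work of Beauville
\cite{Be2} on Hilbert schemes, of Oguiso \cite{O} on generalized Kummer varieties
and of Mongardi and Wandel \cite{MW} on the manifolds of O'Grady, combined with
the deformation invariance proved by Hassett and Tschinkel \cite{HT}. The closest
earlier result is the theorem of Jiang and Liu \cite{JL} that ${\rm F}(X)$ holds
for all fourfolds. As far as we know, the literature contains no proof of
${\rm F}(X)$ for manifolds of unspecified deformation type in dimension six or
more. For induced symplectic automorphisms of Hilbert schemes and of generalized
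Kummer varieties, the fixed components of codimension two were classified in
\cite{BGMM}; Lemma \ref{codim2} below applies to every hyperk\"ahler manifold.

The last section relates the conjecture to the positivity of the Euler
characteristic and describes the cases that we leave open.

\section{Preliminaries}

Dimensions are complex dimensions. The integral of an inhomogeneous cohomology
class is the integral of its component of top degree.

\subsection{Deformations and Fujiki relations}

By a \emph{primitive symplectic orbifold} we mean a compact K\"ahler space $Y$
with quotient singularities, such that $H^1(Y,\OO_Y)=0$ and such that the
holomorphic $2$-forms on its smooth locus are the multiples of one symplectic
form $\sigma$. Singularities in codimension two are allowed. The rational
cohomology of $Y$ carries pure Hodge structures.

We use the following facts from \cite[Sections 4 and 5]{BL} (see also
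\cite{Be1,Fuj}). The space $H^2(Y,\Q)$ carries the Beauville--Bogomolov form $q$,
which is non-degenerate of signature $(3,b_2(Y)-3)$. The locally trivial
deformations of $Y$ have a universal family $(Y_s)_{s\in S}$ over a smooth germ
$S$, and its fibres are primitive symplectic orbifolds. The period map
$s\mapsto[\sigma_s]$ identifies $S$ with an open subset of the quadric $\{q=0\}$
in $\mathbb{P}(H^2(Y,\C))$. A real class has type $(1,1)$ on $Y_s$ if and only if
it is orthogonal to $\sigma_s$.

We call $Y$ \emph{very general} if it has no non-zero rational class of type
$(1,1)$. By the above, $Y_s$ is very general for $s$ outside a countable union of
hypersurfaces. The next lemma is standard: (ii) is due to Fujiki and (iii) to
Verbitsky and Bogomolov. We recall the proofs in order to cover orbifolds.

\begin{lemma}\label{standard}
Let $Y$ be a primitive symplectic orbifold of dimension $2n$.
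\begin{description}
\item[(i)] If $Y$ is very general and $h:M\to Y$ is a holomorphic map from a
compact K\"ahler manifold with $h^*\sigma\neq0$, then $h^*$ is injective on
$H^2(Y,\Q)$.
\item[(ii)] As polynomials in $\beta\in H^2(Y,\C)$, the integral
$\int_Y\beta^{2n}$ is a non-zero multiple of $q(\beta)^n$, and
$\int_Yc_2(Y)\beta^{2n-2}$ is a multiple of $q(\beta)^{n-1}$. Here $c_2(Y)$ is
the Chern class of the orbifold tangent bundle.
\item[(iii)] The map $\Sym^kH^2(Y,\C)\to H^{2k}(Y,\C)$ is injective for
$k\leqslant n$.
\end{description}
\end{lemma}

\begin{proof}
(i) The kernel is a rational Hodge substructure which does not contain $\sigma$.
It is therefore of type $(1,1)$, hence zero.

(ii) Let $(\gamma,m)$ be $(1,n)$ or $(c_2(Y),n-1)$. The class $\gamma$ has type
$(2n-2m,2n-2m)$ on every $Y_s$, so $\gamma\sigma_s^{m+1}=0$. Thus the polynomial
$\int_Y\gamma\beta^{2m}$ vanishes to order $m$ along an open subset of the
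irreducible quadric $\{q=0\}$, and it is divisible by $q^m$. For $\gamma=1$ it
does not vanish on a K\"ahler class.

(iii) By (ii), an element of the kernel, viewed as a differential operator with
constant coefficients, annihilates $q^n$. The operators of order $k$ with this
property form an $\mathrm{SO}(q)$-module. If this module is not zero, it contains
a highest weight vector $\partial_\ell^i\Delta^j$, where $\Delta$ is the
Laplacian, $\ell\neq0$ is isotropic and $i+2j=k$. But
$\partial_\ell^i\Delta^jq^n$ is a non-zero multiple of
$q(\ell,\cdot)^iq^{n-i-j}$.
\end{proof}

Let $g$ be an automorphism of finite order of a hyperk\"ahler manifold $X$, and
suppose that $g$ is symplectic, i.e.\ $g^*\sigma=\sigma$. Then $\sigma$ restricts
to a symplectic form on each connected component $F$ of the fixed locus $X^g$. By
the Beauville--Bogomolov decomposition theorem \cite{Be1}, there is a finite
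\'etale cover
\begin{equation}\label{BB}
T\times M_1\times\dots\times M_r\longrightarrow F ,
\end{equation}
where $T$ is a complex torus (possibly a point) and the $M_i$ are hyperk\"ahler
manifolds. The pull-back of $\sigma$ is a sum of symplectic forms on the factors.

\begin{prop}\label{reduction}
If ${\rm F}(X)$ fails, then $\Aut_\Q(X)$ contains an element of prime order. For
any such element $g$, after a small deformation of the pair $(X,g)$, every factor
of positive dimension in the covers \eqref{BB} has second Betti number at least
$b_2(X)$.
\end{prop}

\begin{proof}
The group $\Aut_\Q(X)$ preserves a K\"ahler class, hence a Ricci-flat metric. As
$X$ has no holomorphic vector fields, this group is finite. The element $g$ acts
on the universal deformation of $X$, and it acts trivially on the base because
the period map is injective. So it acts on each fibre, again trivially on
cohomology (this is the argument of \cite{HT}). Choose a very general fibre and
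apply Lemma \ref{standard} (i).
\end{proof}

Such a deformation does not change the diffeomorphism type of $X$ or of $X^g$.

\subsection{The fixed point formula}

Let $g$ be a symplectic automorphism of finite order of a hyperk\"ahler manifold
$X$ of dimension $2n$. Put
\[
f_g:=\sum_{a,b}(-1)^{a+b}z^{a-n}\Tr\bigl(g^*|H^b(X,\Omega_X^a)\bigr),
\qquad t:=2-z-z^{-1}.
\]
Let $F$ be a component of $X^g$, of dimension $2m$. Its tangent bundle and its
normal bundle are both symplectic. We may therefore write the Chern roots of
$T_F$ as $\pm x_1,\dots,\pm x_m$, and those of the normal bundle as
$\pm y_1,\dots,\pm y_{n-m}$, the root $\pm y_j$ belonging to an eigenvalue
$\zeta_j^{\pm1}\neq1$ of $g$. We set $u_i:=-x_i^2$, so that $c_{2k}(F)$ is the
$k$-th elementary symmetric function of the $u_i$. The Todd class of $F$ is
$\prod_i\tau(u_i)$, where
\[
\tau(u):=\frac{u}{4\sin^2(\sqrt u/2)}=1+\frac u{12}+\frac{u^2}{240}+\cdots .
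\]

\begin{prop}\label{lefschetz}
The function $f_g$ is the following polynomial in $t$:
\[
f_g=\sum_F\int_F\ \prod_{i=1}^m\bigl(u_i-t\,\tau(u_i)\bigr)
\prod_{j=1}^{n-m}\Bigl(1-\frac{t}{2-\zeta_je^{y_j}-\zeta_j^{-1}e^{-y_j}}\Bigr).
\]
Its leading term is $(n+1)(-t)^n$.
\end{prop}

\begin{proof}
Apply the holomorphic Lefschetz formula \cite[Theorem 4.6]{AS} to
$\sum_a(-z)^a\Omega_X^a$. A root $y$ of $T_X|_F$ with eigenvalue $\zeta$
contributes the factor $(1-zv)/(1-v)$, where $v=\zeta^{-1}e^{-y}$; this factor is
multiplied by $y$ if the root is tangent to $F$. Group the roots in pairs and use
\[
\frac{(1-zv)(1-zv^{-1})}{z(1-v)(1-v^{-1})}=1-\frac t{2-v-v^{-1}} .
\]
This gives the formula. The coefficient of $z^{-n}$ in $f_g$ is $n+1$, since
$H^*(X,\OO_X)$ has the invariant basis $1,\bar\sigma,\dots,\bar\sigma^n$.
\end{proof}

\subsection{Numerical constraints in dimensions four and six}

A hyperk\"ahler fourfold $M$ satisfies Salamon's relation
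$e(M)=48+12b_2-3b_3$. Guan \cite{G} proved that $3\leqslant b_2\leqslant8$ or
$b_2=23$, and that $b_3$ is at most $68,60,36,16,8,0,0$ for $b_2=3,4,5,6,7,8,23$
respectively. It follows that
\begin{equation}\label{guan}
e(M)\geqslant-120,\qquad\text{and}\qquad e(M)\geqslant0\ \text{ if }\
b_2(M)\geqslant5 .
\end{equation}

Let now $X$ be a hyperk\"ahler manifold of dimension $2n$. Write
$\td^{1/2}_{2k}$ for the component in $H^{4k}(X,\Q)$ of the square root of its
Todd class, and put $\alpha(X):=\int_X\td^{1/2}$. The function
$\lambda(L):=24n\int_Xe^L/\int_Xc_2(X)e^L$ of a K\"ahler class $L$ is a non-zero
multiple of $q(L)$. The Riemann--Roch formula of Nieper-Wi\ss kirchen \cite{NW},
in which we write out the Chebyshev polynomials, states that
\begin{equation}\label{NW}
\int_Xe^L\td(X)=\sum_{k=0}^nv^{n-2k}\int_X\td^{1/2}_{2k}\td^{1/2}_{2n-2k},
\qquad v+v^{-1}=\lambda(L)+2 .
\end{equation}
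Its leading term is the formula of Hitchin and Sawon \cite{HS}:
\begin{equation}\label{HS}
\alpha(X)=\frac{\bigl(\int_Xc_2(X)e^L\bigr)^n}
{(24n)^n\bigl(\int_Xe^L\bigr)^{n-1}} .
\end{equation}
Both integrals in \eqref{HS} are positive. For a fourfold $M$ one has
$\alpha(M)=(7c_2^2-4c_4)/5760$ and $3=\chi(\OO_M)=(3c_2^2-c_4)/720$, so that
\begin{equation}\label{alpha4}
\alpha(M)=\frac78-\frac{e(M)}{3456}.
\end{equation}

Write the right side of \eqref{NW} as
$A_0\lambda^n+A_1\lambda^{n-1}+A_2\lambda^{n-2}+\cdots$, with $n\geqslant2$.
Beckmann and Song \cite[Theorem 1.1]{BS} proved that
\begin{equation}\label{BS}
b_2(X)+2n-2\leqslant\frac1\delta\qquad\text{whenever}\qquad
\delta:=1-\frac{2nA_0A_2}{(n-1)A_1^2}>0 .
\end{equation}

\begin{lemma}\label{alpha6}
A hyperk\"ahler sixfold $X$ satisfies $\alpha(X)\leqslant7/8$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha(X)$ and $w=\lambda+2$. The right side of \eqref{NW} has the
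form $\alpha(w^3-3w)+\alpha'w$. Its value at $\lambda=0$ is $\chi(\OO_X)=4$, so
$\alpha'=2-\alpha$. Hence $A_0=\alpha$, $A_1=6\alpha$, $A_2=8\alpha+2$ and
$\delta=(2\alpha-1)/6\alpha$. If $\alpha>1/2$, then \eqref{BS} and
$b_2(X)\geqslant3$ give $7(2\alpha-1)\leqslant6\alpha$.
\end{proof}

\section{Proof of Theorems 1 and 2}

\subsection{Two lemmas}

In this subsection $X$ is a hyperk\"ahler manifold of dimension $2n$ and $g$ is a
symplectic automorphism of prime order $p$. We do not yet suppose that $g$ acts
trivially on cohomology.

\begin{lemma}\label{sumrule}
One has
\[
\sum_{a,b}(-1)^{a+b}\bigl(n-6(a-n)^2\bigr)\dim\,(g^*-1)H^{a,b}(X)
=\frac{p-1}2\sum_Fe(F)\codim F .
\]
\end{lemma}

\begin{proof}
For a polynomial $f$ in $t$, put $\Lambda(f):=nf(0)+12f'(0)$. Since
$z^k+z^{-k}=2-k^2t+O(t^2)$, we have $\Lambda(f)=\sum_k(n-6k^2)r_k$ when
$f=\sum_kr_kz^k$.

In the contribution of $F$ to Proposition \ref{lefschetz}, the constant term is
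$\int_F\prod_iu_i=e(F)$, and the coefficient of $-t$ is
\[
\int_F\Bigl(\sum_i\tau(u_i)\prod_{k\neq i}u_k+
\prod_iu_i\cdot\sum_j\frac1{2-\zeta_je^{y_j}-\zeta_j^{-1}e^{-y_j}}\Bigr)
=e(F)\Bigl(\frac m{12}+\sum_j\frac1{|1-\zeta_j|^2}\Bigr).
\]
Therefore
\[
\Lambda(f_g)=\sum_Fe(F)\sum_{j=1}^{n-m}\Bigl(1-\frac{12}{|1-\zeta_j|^2}\Bigr).
\]
The same computation for the identity gives $\Lambda(f_1)=0$. The elements
$g,\dots,g^{p-1}$ have the same fixed locus, and
$\sum_{k=1}^{p-1}|1-\zeta^k|^{-2}=(p^2-1)/12$ for every primitive $p$-th root of
unity $\zeta$. Hence
\[
\Lambda\Bigl(f_1-\frac1p\sum_{k=0}^{p-1}f_{g^k}\Bigr)
=\frac{(p^2-1)-(p-1)}p\sum_Fe(F)(n-m).
\]
This is the assertion, because $1-\frac1p\sum_k(g^*)^k$ is the projector onto the
image of $g^*-1$, and $n-m=\frac12\codim F$.
\end{proof}

\begin{lemma}\label{codim2}
Suppose that $n\geqslant2$ and that $X^g$ has a component $F$ of codimension two.
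Then all the other components of $X^g$ are points. If $n\geqslant3$, then
moreover $p=2$.
\end{lemma}

\begin{proof}
Along the image of $F$, the quotient $X/\langle g\rangle$ is locally the product
of a manifold and a surface singularity of type $A_{p-1}$. Let
$Y\to X/\langle g\rangle$ be the minimal resolution of these transversal
singularities, leaving the complement of the image of $F$ unchanged. This
morphism is projective and crepant. So $Y$ is K\"ahler, $\sigma$ induces a
symplectic form on its smooth locus, and $Y$ is a primitive symplectic orbifold.
Its singular locus is the disjoint union of the components $F'\neq F$ of $X^g$.

Suppose that one of these components $F'$ has positive dimension. In the locally
trivial family $(Y_s)$, it extends to a smooth proper family $(F'_s)$ of
components of the singular loci. For small $s$ the manifold $F'_s$ is K\"ahler,
and the class of $\sigma_s$ has non-zero restriction to it. Taking $Y_s$ very
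general, we see from Lemma \ref{standard} (i) that $H^2(Y_s,\Q)\to H^2(F'_s,\Q)$
is injective. These maps form a morphism of local systems, so
$H^2(Y,\Q)\to H^2(F',\Q)$ is injective as well. But an exceptional divisor has a
non-zero class and is disjoint from $F'$. This contradiction proves the first
statement.

Suppose now that $p\geqslant3$. The normal bundle of $F$ is then the sum of two
eigenline bundles with distinct eigenvalues. Consequently the chain of
exceptional curves is not reversed by monodromy along $F$, and the exceptional
locus is a chain of smooth divisors $E_1,\dots,E_{p-1}$. The first two meet
transversally along a manifold $\Sigma\simeq F$. The canonical bundles of $Y$ and
$\Sigma$ are trivial, so $(E_1+E_2)|_\Sigma=0$ by adjunction. Thus
\[
E_1E_2(E_1+E_2)=0\quad\text{in }H^6(Y,\Q).
\]
Each of the three factors is the class of a non-zero effective divisor on a
K\"ahler space, hence is not zero. For $n\geqslant3$ this contradicts Lemma
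\ref{standard} (iii).
\end{proof}

\subsection{Computations}

From now on $g$ is an element of prime order of $\Aut_\Q(X)$, and we choose the
pair $(X,g)$ as in Proposition \ref{reduction}. We have $f_g=f_1$. The constant
term of this equality and Lemma \ref{sumrule} give
\begin{equation}\label{main}
\sum_Fe(F)=e(X),\qquad\sum_Fe(F)\codim F=0 .
\end{equation}
For $n=1$ these relations would give $e(X)=0$, which is false; so $n\geqslant2$.
If $X^g$ has a component $F$ of codimension two, then by Lemma \ref{codim2} it
consists of $F$ and of a number $N\geqslant0$ of points. In that case
\eqref{main} becomes
\begin{equation}\label{points}
e(F)=-nN,\qquad e(X)=-(n-1)N .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem 2.}
Since $e(X)>0$, it follows from \eqref{points} that all the components of $X^g$
have codimension at least four. Combining the two relations \eqref{main}, we get
\[
e(X)=-\sum_{\codim F\geqslant6}e(F)\Bigl(\frac{\codim F}4-1\Bigr).
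\]
Hence some component $F$ of codimension at least six has $e(F)<0$. The Euler
characteristic is multiplicative in products and in finite \'etale covers, so one
of the factors $M_i$ in \eqref{BB} has $e(M_i)<0$. By Proposition
\ref{reduction}, $b_2(M_i)\geqslant b_2(X)$. \qed

\medskip
The Corollary follows, because a K3 surface has Euler characteristic $24$ and a
fourfold with $b_2\geqslant5$ has non-negative Euler characteristic by
\eqref{guan}.

\medskip
\noindent{\bf Proof of Theorem 1.}
Let $n=3$. The main point is to show that $X^g$ has no component of dimension
four. Suppose that $F$ is one. By Lemma \ref{codim2}, $g$ is an involution, and
\eqref{points} gives $e(F)=-3N$. We shall compute $\alpha(X)$ and contradict
Lemma \ref{alpha6}.

Let $\varphi\in H^4(X,\Q)$ be the class of $F$, and let $\nu=\varphi|_F$ be the
second Chern class of its normal bundle. Then $c_2(X)|_F=c_2(F)+\nu$. Let
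$\widetilde X$ be the blow-up of $X$ along $F$, with exceptional divisor $D$. The
orbifold $Y$ of Lemma \ref{codim2} is $\widetilde X/\langle g\rangle$, and its
exceptional divisor $E$ pulls back to $2D$. We regard classes on $X$ and on $Y$
as classes on $\widetilde X$. Since $c_1(X)$ and $c_1(F)$ vanish, the blow-up
formulas \cite[Example 15.4.3]{Ful} give
\[
D^2=-\varphi,\qquad c_1(\widetilde X)=-D,\qquad
c_2(\widetilde X)=c_2(X)+\varphi .
\]
The orbifold bundle $\Omega^1_Y(\log E)$ pulls back to
$\Omega^1_{\widetilde X}(\log D)$. By the residue sequences,
$\ch(\Omega^1_Y)-e^{-2D}=\ch(\Omega^1_{\widetilde X})-e^{-D}$. In $H^4$ this says
\[
c_2(Y)=c_2(\widetilde X)-2D^2=c_2(X)+3\varphi .
\]

Let $L$ be a K\"ahler class on $X$. The odd powers of $D$ push forward to zero on
$X$, so for any class $\gamma$ on $X$ we have
\[
\int_{\widetilde X}\gamma\,e^{L+sD}=\int_X\gamma\,e^L
\Bigl(1-\frac{s^2}2\varphi+\frac{s^4}{24}\varphi^2-\frac{s^6}{720}\varphi^3\Bigr).
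\]
For $\gamma=1$ this is an even polynomial in $s$, with positive constant term and
negative coefficient of $s^2$. By Lemma \ref{standard} (ii), applied to $Y$, it
is a multiple of $q(L+sD)^3$. After multiplying $L$ by a positive number, we may
therefore assume that $q(L+sD)$ is proportional to $1-s^2$. The same lemma now
provides real numbers $A>0$ and $d$ such that
\[
\int_{\widetilde X}e^{L+sD}=\frac A{12}(1-s^2)^3,\qquad
\int_{\widetilde X}\bigl(c_2(X)+3\varphi\bigr)e^{L+sD}
=\frac{A(d+24)}4(1-s^2)^2 .
\]
Comparing coefficients in the first identity, we find
\begin{equation}\label{first}
\int_Xe^L=\frac A{12},\qquad\int_Fe^L=\frac A2,\qquad
\int_F\nu\,e^L=6A,\qquad\int_F\nu^2=60A .
\end{equation}
The class $c_2(X)+3\varphi$ restricts to $c_2(F)+4\nu$ on $F$. So the second
identity and \eqref{first} give
\begin{equation}\label{second}
\int_Xc_2(X)e^L=\frac{A(d+18)}4,\quad\int_Fc_2(F)e^L=Ad,\quad
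\int_Fc_2(F)\nu=6A(d-16).
\end{equation}
By the formula \eqref{HS},
\begin{equation}\label{alphaX}
\alpha(X)=\frac{A(d+18)^3}{165888}.
\end{equation}

Next we take the leading coefficient in Proposition \ref{lefschetz}. On $F$ we
have $\zeta_1=-1$ and $\nu=-y_1^2$, so that
$(2+e^{y_1}+e^{-y_1})^{-1}=\frac14(1+\frac\nu4+\frac{\nu^2}{24})$. Thus
\[
4=\frac14\Bigl(\chi(\OO_F)+\frac1{48}\int_Fc_2(F)\nu+\frac1{24}\int_F\nu^2\Bigr)
+\frac N{64}.
\]
In view of \eqref{first} and \eqref{second}, this means that
\begin{equation}\label{linear}
A(d+4)=128-8\chi(\OO_F)-\frac N2 .
\end{equation}

Since $e(F)\leqslant0$, the cover \eqref{BB} of $F$ is not a product of two K3
surfaces. Two cases remain.

Suppose first that $\dim T>0$. Then $e(F)=\chi(\OO_F)=0$, so $N=0$ and
$A(d+4)=128$. In particular $d+4>0$. The inequality of the means, applied to
$d+4$, $7$ and $7$, gives $(d+18)^3\geqslant1323(d+4)$. Hence
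\[
\alpha(X)\geqslant\frac{1323\cdot128}{165888}=\frac{49}{48}>\frac78 .
\]

Suppose next that the cover is a hyperk\"ahler fourfold. All its holomorphic
forms are polynomials in $\sigma$, so they come from $F$. Hence $\chi(\OO_F)=3$,
the cover has degree one, and $F$ is itself hyperk\"ahler. In particular $d>0$.
By \eqref{HS} we have $\alpha(F)=Ad^2/1152$. Then \eqref{alpha4} and
\eqref{linear} read
\begin{equation}\label{system}
Ad^2=1008-\frac{e(F)}3=1008+N,\qquad A(d+4)=104-\frac N2 .
\end{equation}
By \eqref{guan} we have $N\leqslant40$, so
\[
\frac{d^2}{d+4}\leqslant\frac{1048}{84}<\frac{16^2}{16+4},
\]
and therefore $d<16$. The function $(d+18)^3/d^2$ is decreasing for
$0<d\leqslant36$. We conclude that
\[
\alpha(X)=\frac{1008+N}{165888}\cdot\frac{(d+18)^3}{d^2}
>\frac{1008}{165888}\cdot\frac{34^3}{16^2}
=\frac78\cdot\frac{39304}{36864}>\frac78 .
\]

Both cases contradict Lemma \ref{alpha6}. So every component of $X^g$ is a point,
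a K3 surface or a two-dimensional torus. These have Euler characteristic $1$,
$24$ and $0$. The second relation in \eqref{main} shows that only tori occur, and
the first one then gives $e(X)=0$. The fixed locus is not empty, because
$f_g\neq0$. Finally, Proposition \ref{reduction} gives
$b_2(X)\leqslant b_2(T)=6$ for any fixed torus $T$. \qed

\medskip
The constants above can be tested on an example. The formulas
\eqref{first}--\eqref{linear} hold for every symplectic involution of a sixfold
with a fixed fourfold, provided that $L$ is chosen invariant. The sign involution
of a generalized Kummer sixfold fixes a fourfold of $\mathrm{K3}^{[2]}$-type and
$140$ points (see \cite{Fl}). Here $e(F)=324$, so $Ad^2=900$ and $A(d+4)=34$,
that is $A=1$ and $d=30$. Then \eqref{alphaX} gives $\alpha(X)=2/3$, which is the
known value.

\section{The sign of the Euler characteristic}

All the known hyperk\"ahler manifolds have positive Euler characteristic. Whether
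this is always so is a special case of the positivity questions for Chern numbers
discussed in \cite{OSV}. By Theorem 2, a positive answer would settle the
conjecture.

\begin{cor}
If every hyperk\"ahler manifold has positive Euler characteristic, then
${\rm F}(X)$ holds for every $X$.
\end{cor}

In dimension six, the possible exceptions can be described further. For
involutions, all the Chern numbers are determined.

\begin{prop}
Let $X$ be a hyperk\"ahler sixfold such that $\Aut_\Q(X)$ has even order. Then
\[
\int_Xc_2^3=27648,\qquad\int_Xc_2c_4=3840,\qquad\int_Xc_6=0 .
\]
\end{prop}

\begin{proof}
Let $g\in\Aut_\Q(X)$ be an involution. By Theorem 1, $\int_Xc_6=0$ and $X^g$ is a
union of two-dimensional tori. In Proposition \ref{lefschetz}, a torus $T$ with
normal bundle $\mathcal N$ contributes
$\frac1{16}t^2(1-\frac t4)\int_Tc_2(\mathcal N)$. The leading term of $f_g$ is
$-4t^3$, so $f_1=f_g=16t^2-4t^3$. On the other hand, the same proposition for the
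identity shows that the coefficient of $t^2$ in $f_1$ is
$\int_X(c_2c_4+2c_6)/240$. Hence $\int_Xc_2c_4=3840$. The value of $\int_Xc_2^3$
follows from $4=\chi(\OO_X)=\int_X(10c_2^3-9c_2c_4+2c_6)/60480$.
\end{proof}

\noindent{\bf Remark.} We are not able to exclude these Chern numbers: they give
$\alpha(X)=32/45$, which is compatible with \eqref{BS} for $b_2(X)\leqslant6$.
The fixed tori have codimension four, so the quotient is terminal and the
argument of Lemma \ref{codim2} is not available. In dimension twelve and above,
our method would require information on the sign of the Euler characteristic of
hyperk\"ahler manifolds of dimension at least six, which we do not have.

\end{document}
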